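\documentclass{amsart}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Str}{str}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sdv}{sdiv}
\DeclareMathOperator{\sj}{sj}
\newcommand{\lie}{\mathfrak{lie}}
\newcommand{\tder}{\mathfrak{tder}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\str}{\mathfrak{str}}
\newcommand{\Ass}{{\rm Ass}}
\newcommand{\TAut}{{\rm TAut}}
\newcommand{\GRT}{{\rm GRT}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{{\rm d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
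\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Rouvi\`ere's $e$-function determines an even Drinfeld associator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rouvi\`ere's $e$-function describes the product of invariant differential operators on a symmetric space in exponential coordinates. Every even Drinfeld associator provides such a function, and its logarithm is a series of anti-cyclic words in two letters. Alekseev conjectured that this series determines the associator. We prove the conjecture, and show that the $e$-functions of Grassmannians already suffice. The proof starts from the presentation of an associator as the coboundary of a tangential automorphism, due to Alekseev and Torossian. This turns the conjecture into the injectivity of an elementary operator on the Grothendieck-Teichm\"uller Lie algebra. We establish the injectivity by reduction modulo $2$, using the recently proved Deligne-Drinfeld conjecture. As an application, multiple zeta values of even weight at least four are spanned, modulo products, by alternating cyclic sums.
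\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\kk\oplus\p$ be a symmetric pair. Rouvi\`ere \cite{rou86,rou14} extended the method of Kashiwara and Vergne \cite{kv} to this setting. He showed that, in exponential coordinates, the convolution of two invariant distributions on the symmetric space is their convolution on the vector space $\p$, weighted by a function $e(X,Y)$ of two tangent vectors. This function governs the algebra of invariant differential operators, and it enters the expansions of mean value operators and spherical functions. Cattaneo and Torossian \cite{ct} constructed a function with the same role out of Kontsevich graphs.

Alekseev and Torossian \cite{at} discovered that every Drinfeld associator $\Phi$ can be written as
\begin{equation}\label{eq:twist}
\Phi=(F^{12,3})^{-1}(F^{1,2})^{-1}F^{2,3}F^{1,23},
\end{equation}
where $F$ is a tangential automorphism of the free Lie algebra in two generators. They deduced that $F$ solves the Kashiwara-Vergne problem, which had first been solved in \cite{am}. A formula for $F$ is given in \cite{aet}.

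If $\Phi$ is even, then $F$ also yields an $e$-function for all symmetric pairs at once. Its logarithm $E_\Phi$ is a series in {\em anti-cyclic words}, that is, in words which change sign when the first letter is moved to the end. This construction was announced by Alekseev in a talk on joint work with Torossian, Enriquez, Podkopaeva and \v{S}evera \cite{talk}, together with the following conjecture.

\medskip
\textbf{Conjecture.} The map $\Phi\mapsto E_\Phi$ from even associators to anti-cyclic words is injective.
\medskip

The series $E_\Phi$ is essentially a Jacobian of $F$ in which the trace is replaced by a supertrace. The ordinary Jacobian remembers only the Duflo function, which is the same for all even associators. The conjecture says that inserting a sign restores all the lost information. We know of no earlier result in its direction.

In this paper we prove the conjecture. More precisely, $E_\Phi$ and $E_{\Phi'}$ first differ in the same degree as $\Phi$ and $\Phi'$ (Theorem \ref{th:main}). It follows that the coefficients of $\Phi$ are polynomials in those of $E_\Phi$, and that two even associators are distinguished by their $e$-functions on some Grassmannian. We also obtain a spanning set for multiple zeta values of even weight modulo products.

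Here is the mechanism of the proof. The first difference between two even associators is an element $\psi$ of even degree in the Grothendieck-Teichm\"uller Lie algebra $\grt$. The first difference between the automorphisms $F$ is a derivation $\nu(\psi)$, and \eqref{eq:twist} becomes
\begin{equation}\label{eq:dnu}
\dd\nu(\psi)=\psi(t^{1,2},t^{2,3}).
\end{equation}
In \cite{at}, the divergence of $\nu(\psi)$ is controlled by the fact that the right hand side has no divergence. We apply to \eqref{eq:dnu} both the divergence and its signed version, and compare the terms linear in the middle generator. This shows that the two $e$-functions can agree in the degree of $\psi$ only if
\begin{equation}\label{eq:mu0}
\mu(\psi)=0.
\end{equation}
Here the operator $\mu$ cuts a word into consecutive pairs of letters and replaces, in all possible ways, one pair $xx$ by $x$ or one pair $yy$ by $y$.

Equation \eqref{eq:mu0} has nonzero solutions in the free Lie algebra, so we need to know more about $\psi$. We reduce it modulo $2$ and modulo $x^2$. Its leading term is then encoded by a polynomial in commuting variables $s_0,\dots,s_m$ which vanishes for $s_0=s_1$. Equation \eqref{eq:mu0} forces the order of vanishing to be infinite.

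The description of the leading term uses the Deligne-Drinfeld conjecture, proved by OpenAI \cite{oai} (see also Willwacher \cite{w}) following Brown's theorem \cite{brown}. The idea of studying $\grt$ modulo $2$ in the generators $x^2$, $y$, $[x,y]$ belongs to \cite{oai}, and it has a precursor in the $2$-adic argument of \cite{brown}. We claim no novelty for this description (Proposition \ref{prop:lead}), but we include a derivation of it from the statement of the conjecture. Our method does not cover solutions of the Kashiwara-Vergne problem which do not come from Drinfeld associators, if there are any.

The paper is organized as follows. Section \ref{sec:words} introduces anti-cyclic words and the signed divergence. Section \ref{sec:e} constructs the series $E_\Phi$ and checks that it gives an $e$-function. Section \ref{sec:three} derives equation \eqref{eq:mu0}. Section \ref{sec:two} describes $\grt$ modulo $2$. Section \ref{sec:main} proves the injectivity of $\mu$ (Theorem \ref{th:mu}) and the conjecture. Section \ref{sec:app} contains the applications. The construction of integral generators of $\grt$ is given in the Appendix.

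\section{Anti-cyclic words}\label{sec:words}

\subsection{Notation}
We use the notation of \cite{at}. The field $\K$ has characteristic zero. The completed free Lie and associative algebras on $x_1,\dots,x_n$ are $\lie_n\subset\Ass_n$, and for $n\le3$ the generators are called $x,y,z$. We put $\ch(x,y)=\ln(e^xe^y)$. For $a\in\Ass_n$ without constant term we write $a=\sum_i(\partial_ia)x_i$. The antipode $a\mapsto a^*$ is the anti-automorphism with $x_i^*=-x_i$. It acts by $-1$ on $\lie_n$.

A tangential derivation $u=(a_1,\dots,a_n)\in\tder_n$ acts by $u(x_i)=[x_i,a_i]$, where $a_i\in\lie_n$ has no term proportional to $x_i$. Its degree is the degree of the $a_i$. It is {\em special} if $\sum_i[x_i,a_i]=0$. For $v=(b_1,\dots,b_n)$, the bracket $[u,v]$ has components $u(b_i)-v(a_i)+[a_i,b_i]$. The group of $\tder_n$ is $\TAut_n$. For $g\in\TAut_n$, the element $g_s$ is obtained by multiplying the degree $k$ part of $\ln g$ by $s^k$. We call $g$ {\em even} if $g_{-1}=g$, and use the same word for series and derivations with only even degree components.

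For $u=(a,b)\in\tder_2$ we put $u^{2,1}=(b(y,x),a(y,x))$ and
\begin{align*}
u^{1,2}&=(a(x,y),b(x,y),0), & u^{12,3}&=(a(x+y,z),a(x+y,z),b(x+y,z)),\\
u^{2,3}&=(0,a(y,z),b(y,z)), & u^{1,23}&=(a(x,y+z),b(x,y+z),b(x,y+z)).
\end{align*}
These maps are Lie homomorphisms, and they lift to the groups. We write $\dd u=u^{2,3}-u^{12,3}+u^{1,23}-u^{1,2}$.

Finally, put
$$
D(u)=\sum_i(\partial_ia_i)x_i\in\Ass_n .
$$
The divergence is $\dv(u)=\Tr D(u)$, where $\Tr$ is the projection to cyclic words. It is a $1$-cocycle, and it integrates to the group cocycle $j(e^u)=\frac{e^u-1}{u}\cdot\dv(u)$.

\subsection{The space $\str_n$}

\begin{definition}
The space $\str_n$ of anti-cyclic words is the quotient of the space of even series in $\Ass_n$ without constant term by the relations $ab=(-1)^{\deg a}ba$, taken in each degree. The projection is denoted by $\Str$.
\end{definition}

The antipode and the even derivations act on $\str_n$.

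\begin{example}
We have $\Str(x^{2k})=0$ and $\Str(yx)=-\Str(xy)$. The degree two part of $\str_2$ is spanned by $\Str(xy)$.
\end{example}

Let $V=V_0\oplus V_1$ be a finite dimensional $\Z/2$-graded space on which $x_1,\dots,x_n$ act by odd operators. The supertrace $\Tr_{V_0}-\Tr_{V_1}$ satisfies the defining relations of $\str_n$. Hence a homogeneous element $w\in\str_n$ has a value $w_V\in\K$.

\begin{proposition}\label{prop:separate}
If $w\in\str_n$ is homogeneous and $w_V=0$ for all $V$, then $w=0$.
\end{proposition}

\begin{proof}
Let $v=\ell_1\cdots\ell_k$ be a word with $\Str(v)\ne0$. Then $k$ is even, and only rotations by an even number of letters fix $v$. Let $V$ have a basis $(v_i)_{i\in\Z/k}$, graded by the parity of $i$. A generator sends $v_i$ to $v_{i-1}$ if it equals $\ell_i$, and to $0$ otherwise. Then $\Str(v)_V$ is a positive integer, while words of length $k$ which are not rotations of $v$ have zero supertrace. Thus $V$ detects the coefficient of $\Str(v)$ in $w$.
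\end{proof}

\subsection{The signed divergence}
For even $u\in\tder_n$ we put $\sdv(u)=\Str D(u)$.

\begin{proposition}\label{prop:cocycle}
The map $\sdv$ is a $1$-cocycle on even tangential derivations. If $u\in\tder_2$ is even and $\sdv(u)=0$, then $\sdv(\dd u)=0$.
\end{proposition}

\begin{proof}
Let $u=(a_i)$ and $v=(b_i)$ be even. Applying $u$ to $b_i=\sum_k(\partial_kb_i)x_k$ gives
$$
(\partial_iu(b_i))x_i=u\big((\partial_ib_i)x_i\big)-(\partial_ib_i)x_ia_i+\sum_k(\partial_kb_i)x_k(\partial_ia_k)x_i .
$$
Also $\partial_i[a_i,b_i]=a_i\partial_ib_i-b_i\partial_ia_i$. Therefore $D([u,v])-u(D(v))+v(D(u))$ equals
$$
\sum_i\big([a_i,(\partial_ib_i)x_i]-[b_i,(\partial_ia_i)x_i]\big)+\sum_{i,k}[(\partial_kb_i)x_k,(\partial_ia_k)x_i].
$$
This is a sum of commutators of even elements, so it is killed by $\Str$.

For the second claim, write $w(x,y)=\sdv(u)$. The definitions give
$$
\sdv(\dd u)=w(y,z)-w(x+y,z)+w(x,y+z)-w(x,y).\qedhere
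$$
\end{proof}

Just as for the divergence, the formula $\sj(e^u)=\frac{e^u-1}{u}\cdot\sdv(u)$ defines a cocycle on even automorphisms: $\sj(gh)=\sj(g)+g\cdot\sj(h)$.

\begin{proposition}\label{prop:antipode}
If $u$ is even and special, then $\sdv(u)^*=\sdv(u)$.
\end{proposition}

\begin{proof}
Since $a_i=-a_i^*$, we have $a_i=\sum_kx_k(\partial_ka_i)^*$. The equation $\sum x_ia_i=\sum a_ix_i$ now reads
$$
\sum_{i,k}x_i(\partial_ka_i)x_k=\sum_{i,k}x_k(\partial_ka_i)^*x_i .
$$
Hence $(\partial_ia_i)^*=\partial_ia_i$, and $D(u)^*=-\sum_ix_i\partial_ia_i$. Moving $x_i$ to the end changes the sign, which proves the claim.
\end{proof}

\section{Even associators and the $e$-function}\label{sec:e}

\subsection{Associators as coboundaries}
Put $r=(y,0)$ and $t=(y,x)=r+r^{2,1}$ in $\tder_2$. We regard a Drinfeld associator as an element $\Phi=\exp\phi(t^{1,2},t^{2,3})$ of $\TAut_3$, with the conventions of \cite[Section 9]{at}. It satisfies $\Phi^{3,2,1}=\Phi^{-1}$.

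The Lie algebra $\grt$ consists of the elements $\psi\in\lie_2$ which satisfy the linearized pentagon equation and the relations
\begin{equation}\label{eq:grt}
\psi(x,y)=-\psi(y,x),\qquad \psi(x,y)+\psi(y,z)+\psi(z,x)=0\quad(z=-x-y).
\end{equation}
It is defined over $\Q$, and its homogeneous parts $\grt_n$ vanish for $n\le2$. Its bracket is
\begin{equation}\label{eq:ihara}
\{\psi_1,\psi_2\}=\delta_{\psi_1}(\psi_2)-\delta_{\psi_2}(\psi_1)+[\psi_1,\psi_2],
\end{equation}
where $\delta_\psi$ is the derivation $x\mapsto0$, $y\mapsto[y,\psi]$.

Drinfeld \cite{dr} proved that even associators exist over $\Q$, and that the group $\GRT=\exp(\grt)$ acts freely and transitively on associators. In particular, if $\Phi$ and $\Phi'$ first differ in degree $n$, then
\begin{equation}\label{eq:diff}
\ln\Phi'-\ln\Phi=\psi(t^{1,2},t^{2,3})+\dots,\qquad 0\ne\psi\in\grt_n .
\end{equation}
Here and below, dots stand for terms of higher degree.

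The next statement collects what we use from \cite{at}. In the numbering of the arXiv version, see Section 4.1, Theorems 3.1, 4.1, 7.1 and Propositions 4.2, 6.2, 7.2, 9.2.

\begin{theorem}[Alekseev-Torossian]\label{th:at}
\
\begin{enumerate}
\item Lie series in $t^{1,2},t^{2,3}$ are special derivations with zero divergence.
\item The map $\dd$ is injective on $\tder_2$ in degrees at least two. For $\psi\in\grt$, the derivation $\nu(\psi)=(\psi(-x-y,x),\psi(-x-y,y))$ is special and satisfies \eqref{eq:dnu}.
\item Let $\Phi$ be an associator, $s=\pm1$ and $\alpha\in\K$. Equation \eqref{eq:twist} has a unique solution $F\in\TAut_2$ with $\ln F=sr/2+\alpha t+\dots$.
\item For $s=1$, this solution satisfies $F=e^rF^{2,1}e^{-t/2}$ and
$$
F(x+y)=\ch(x,y),\qquad j(F)=\Tr\big(f(x)+f(y)-f(\ch(x,y))\big),
$$
where $f\in x^2\K[[x]]$ has even part $\frac12\ln\frac{\sinh(x/2)}{x/2}$.
\end{enumerate}
\end{theorem}

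\subsection{The series $E_\Phi$}
Define $Z,H\in\lie_2$ by
$$
e^{2Z}=e^xe^{2y}e^x,\qquad e^xe^y=e^Ze^H .
$$
The series $Z$ is odd and $H$ is even. On a symmetric pair they give the $\p$-part and the $\kk$-part of a product of two exponentials.

Let $\Phi$ be an even associator, and let $F$ be the solution of \eqref{eq:twist} with $\ln F=r/2-t/4+\dots$. Put
$$
T=\big(e^{r^{2,1}/2}\,F\,e^{-t/4}\big)_2 .
$$

\begin{proposition}\label{prop:T}
The automorphism $T$ is even, $T(x+y)=Z$, and
$$
j(T)=\Tr\big(l(x)+l(y)-l(Z)\big),\qquad l(x)=\frac12\ln\frac{\sinh x}{x}.
$$
\end{proposition}

\begin{proof}
The automorphism $F_{-1}$ solves \eqref{eq:twist}, because $\Phi$ is even. So does $F^{2,1}$, for which the right hand side of \eqref{eq:twist} is $(\Phi^{3,2,1})^{-1}=\Phi$. Both have the degree one term $-r/2+t/4$. By parts (3) and (4) of Theorem \ref{th:at},
$$
F_{-1}=F^{2,1}=e^{r^{2,1}}Fe^{-t/2}.
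$$
This is equivalent to the evenness of $T$.

The automorphism $e^{r^{2,1}/2}$ is the conjugation $a\mapsto e^{-x/2}ae^{x/2}$. It sends $\ch(x,y)$ to $\ln(e^{x/2}e^ye^{x/2})$. Since $t$ is special, rescaling gives $T(x+y)=Z$.

The derivations $r^{2,1}$ and $t$ have zero divergence. Hence the formula for $j(T)$ holds with $l(x)=f(2x)$. As $j(T)$ is even and $Z$ is odd, the odd part of $f$ contributes zero. Since $\Tr(x^k+y^k-(x+y)^k)\ne0$ for $k\ge2$, this odd part vanishes.
\end{proof}

\begin{definition}
The series attached to an even associator $\Phi$ is
$$
E_\Phi=-\,T^{-1}\cdot\Big(\frac12\sj(T)+\frac14\Str(H)\Big)\in\str_2 .
$$
\end{definition}

Let $\g=\kk\oplus\p$ be a finite dimensional symmetric pair. We view $\g$ as a graded space with even part $\kk$. For $X,Y\in\p$, let $x,y$ act on it by $\ad_X,\ad_Y$. Then $e_\Phi(X,Y)=\exp\big((E_\Phi)_\g\big)$ is a formal power series on $\p\times\p$. The next proposition says that it is an $e$-function in the sense of Rouvi\`ere. The argument is his \cite{rou86}, and it is not needed in the later proofs.

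Regard $P\in S(\p)$ as a distribution supported at $0\in\p$, and put
$$
R(P)=\langle P,q(X)e^X\rangle\in U\g,\qquad q(X)={\det}_\p\Big(\frac{\sinh\ad_X}{\ad_X}\Big)^{1/2}.
$$
Let $I\subset U\g$ be the left ideal generated by the elements $W-\frac12\Tr_\p\ad_W$ with $W\in\kk$. Then $(U\g/I)^\kk$ is the algebra of invariant differential operators on half-densities.

\begin{proposition}\label{prop:rouviere}
For $P,Q\in S(\p)^\kk$ define $P\star Q\in S(\p)^\kk$ by
$$
\langle P\star Q,G\rangle=\langle P\otimes Q,\;e_\Phi(X,Y)\,G(X+Y)\rangle .
$$
Then $R(P)R(Q)\equiv R(P\star Q)$ modulo $I$.
\end{proposition}

\begin{proof}
An even derivation $u=(a,b)$ acts on functions on $\p\times\p$ as the vector field $([X,a],[Y,b])$, with $a$ and $b$ taking values in $\kk$. Expand $a$ and $b$ in a basis of $\kk$ and use the invariance of $P$ and $Q$. This shows that $P\otimes Q$ vanishes on the image of the operator
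$$
u+\Tr_\kk D(u)=u+\tfrac12\big(\dv(u)+\sdv(u)\big)_\g ,
$$
where cyclic words are evaluated by the trace on $\g$. Exponentiating for $u=\ln T$, we see that the pairing with $P\otimes Q$ is unchanged by the operator $\exp\big(\frac12(j(T)+\sj(T))_\g\big)\circ T$.

Apply this operator to $e_\Phi(X,Y)q(X+Y)e^{X+Y}$. Even powers of $\ad_X$ of positive degree have equal traces on $\kk$ and $\p$, so Proposition \ref{prop:T} gives $\exp(\frac12j(T)_\g)=q(X)q(Y)/q(Z)$. Since $\Tr_\g\ad_H=0$, we have $-\frac14\Str(H)_\g=\frac12\Tr_\p\ad_H$. The result is therefore
$$
q(X)q(Y)\,e^Z\exp\big(\tfrac12\Tr_\p\ad_H\big)\equiv q(X)q(Y)\,e^Ze^H=q(X)q(Y)\,e^Xe^Y .
$$
Its pairing with $P\otimes Q$ is $R(P)R(Q)$.
\end{proof}

\begin{proposition}\label{prop:variation}
Let $\Phi,\Phi'$ be even associators related by \eqref{eq:diff}. Then $n$ is even, and
$$
E_{\Phi'}-E_\Phi=-2^{n-1}\sdv(\nu(\psi))+\dots
$$
\end{proposition}

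\begin{proof}
The left hand side of \eqref{eq:diff} is even, hence so is $n$. Write $F'=F\exp(u+\dots)$, where $u\neq0$ is homogeneous. Its degree is at least two. Equation \eqref{eq:twist} gives $\ln\Phi'-\ln\Phi=\dd u+\dots$. By part (2) of Theorem \ref{th:at}, $u=\nu(\psi)$. Thus $T'=T\exp(2^n\nu(\psi)+\dots)$ and $\sj(T')=\sj(T)+2^n\sdv(\nu(\psi))+\dots$. Replacing $T^{-1}$ by $T'^{-1}$ changes an element of $\str_2$ only in degrees greater than $n$.
\end{proof}

\begin{remark}
One may normalize $E_\Phi$ differently, by omitting the factor $T^{-1}$ or by changing the coefficient of $\Str(H)$, that is, the weight of the densities. Proposition \ref{prop:variation}, and hence Theorem \ref{th:main}, hold for all these normalizations.
\end{remark}

\section{Passing to three generators}\label{sec:three}

\begin{definition}
For a word $\ell_1\cdots\ell_n$ of even length in $x,y$, put
$$
\mu(\ell_1\cdots\ell_n)=\sum_{i\ {\rm odd},\ \ell_i=\ell_{i+1}}\ell_1\cdots\ell_i\,\ell_{i+2}\cdots\ell_n .
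$$
We extend $\mu$ by linearity, over any ring of coefficients.
\end{definition}

\begin{example}\label{ex:kernel}
We have $\mu(xxyy)=xyy+xxy$ and $\mu(xyyx)=0$. Let $c=[x,y]$. Then $\mu(c)=0$, and
$$
\mu\big([x,[x,c]]+[x,[y,c]]+[y,[y,c]]\big)=0 .
$$
So $\mu$ is not injective on even Lie polynomials.
\end{example}

\begin{proposition}\label{prop:mu}
Let $\psi\in\lie_2$ be homogeneous of even degree $n$. The part of degree one in $y$ of $\sdv(\psi(t^{1,2},t^{2,3}))\in\str_3$ is
$$
2\Str\big(y\cdot(\mu\psi)(x,z)\big).
$$
\end{proposition}

\begin{proof}
Let $u=\psi(t^{1,2},t^{2,3})=(a_1,a_2,a_3)$. At $y=0$, the triples $t^{1,2}=(y,x,0)$ and $t^{2,3}=(0,z,y)$ become $(0,x,0)$ and $(0,z,0)$. The formula for the bracket then gives $a_2(x,0,z)=\psi(x,z)$.

Put $h=xa_1+ya_2+za_3$. As $u$ is special, $h$ is invariant under the rotation of words. Its part of degree one in $y$ is therefore the sum of all $n+1$ rotations of $y\,\psi(x,z)$.

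The element $D(u)$ is obtained from $h$ by keeping the words whose first and last letters agree, and erasing the first letter. Its terms of degree one in $y$ have two sources.

First, consider a word of $\psi(x,z)$ with coefficient $c$, and a factorization $\alpha\ell\ell\beta$ of it in which $\ell$ is a letter. It gives the term $c\,\ell\beta y\alpha\ell$ of $h$, and the term $c\,\beta y\alpha\ell$ of $D(u)$. Second, $h$ contains terms $yvy$, with $v$ a polynomial in $x,z$ of degree $n-1$. They contribute $vy$ to $D(u)$.

The classes $\Tr(yw)$, for $w$ a word in $x,z$, are linearly independent. So the equation $\dv(u)=0$ determines $v$:
$$
v=-\sum c\,\alpha\ell\beta .
$$
Now apply $\Str$ instead of $\Tr$. We have $\Str(vy)=-\Str(yv)$. Since $\deg\alpha+\deg\beta=n-2$ is even, we also have $\Str(\beta y\alpha\ell)=(-1)^{\deg\alpha}\Str(y\alpha\ell\beta)$. The part of $\sdv(u)$ in question is thus
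$$
\sum c\,\big((-1)^{\deg\alpha}+1\big)\Str(y\alpha\ell\beta),
$$
which is the stated expression.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $\psi\in\grt_n$ with $n$ even. If $\sdv(\nu(\psi))=0$, then $\mu(\psi)=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:dnu} and Proposition \ref{prop:cocycle}, $\sdv(\psi(t^{1,2},t^{2,3}))=0$. The classes $\Str(yw)$, for $w$ a word of odd length in $x,z$, are linearly independent. It remains to apply Proposition \ref{prop:mu}.
\end{proof}

\section{The Grothendieck-Teichm\"uller Lie algebra modulo $2$}\label{sec:two}

We write $\Z_2$ and $\Q_2$ for the $2$-adic integers and numbers, and $\F_2$ for the field with two elements. A Lie polynomial over $\Q_2$ is {\em integral} if its coefficients in the basis of words lie in $\Z_2$. By the triangularity of the Lyndon basis, it is then a $\Z_2$-linear combination of iterated brackets.

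\subsection{A change of generators}
In $\F_2\langle x,y\rangle$ put
$$
A=x^2,\qquad B=y,\qquad C=xy+yx,
$$
and let $\cA$ be the subalgebra which they generate. We have
\begin{equation}\label{eq:adx}
[x,A]=0,\qquad[x,B]=C,\qquad[x,C]=[A,B].
\end{equation}
Let $\cB$ be the quotient of $\F_2\langle x,y\rangle$ by the two-sided ideal $(x^2)$.

\begin{proposition}\label{prop:ABC}
The algebra $\cA$ is free on $A,B,C$, and $\F_2\langle x,y\rangle=\cA\oplus\cA x$. The free algebra $\F_2\langle B,C\rangle=\cA/(A)$ embeds in $\cB$. A Lie polynomial in $x,y$ without linear term is a Lie polynomial in $A,B,C$.
\end{proposition}

\begin{proof}
Order the words of a given length lexicographically, with $x>y$. The leading words of $A,B,C$ are $xx,y,xy$. Every word is in a unique way a product of these three words, possibly followed by $x$. This proves the first claim. By \eqref{eq:adx}, the ideal $(x^2)$ equals $(A)\oplus(A)x$, where $(A)$ is the ideal of $\cA$ generated by $A$. This proves the second claim. For the last one, such a Lie polynomial lies in the Lie algebra generated by the elements $\ad_x^ky$. These are $\ad_A^iB$ for $k=2i$ and $\ad_A^iC$ for $k=2i+1$.
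\end{proof}

We grade $\cB$ by the {\em excess}, which is the degree in $y$ minus the degree in $x$. On $\F_2\langle B,C\rangle$ it counts the letters $B$. We identify the part of excess $m$ of $\F_2\langle B,C\rangle$ with a polynomial ring:
\begin{equation}\label{eq:poly}
C^{k_0}BC^{k_1}\cdots BC^{k_m}\;\longleftrightarrow\;s_0^{k_0}s_1^{k_1}\cdots s_m^{k_m}.
\end{equation}
For a scalar variable $\lambda$, the substitution $C\mapsto C+\lambda$ becomes the simultaneous translation $s_i\mapsto s_i+\lambda$.

\begin{example}\label{ex:g}
Put $g_k=\ad_C^kB$. The product $g_{k_1}\cdots g_{k_m}$ corresponds to
$$
(s_0+s_1)^{k_1}\cdots(s_{m-1}+s_m)^{k_m}.
$$
Hence the elements $g_k$ freely generate an associative algebra, and also a Lie algebra. By \eqref{eq:adx}, $g_k$ commutes with $x$ in $\cB$ for $k\ge1$.
\end{example}

\subsection{Leading terms}

\begin{theorem}[\cite{oai}, see also \cite{w}]\label{th:dd}
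The graded Lie algebra $\bigoplus_n\grt_n$ over $\Q$ is free, with one generator in each odd degree $n\ge3$.
\end{theorem}

We only use the resulting value of $\dim\grt_n$. The next proposition is proved in the Appendix, without using Theorem \ref{th:dd}.

\begin{proposition}\label{prop:sigma}
For every $k\ge1$ there is an integral element $\sigma_{2k+1}\in\grt_{2k+1}(\Q_2)$ whose image in $\cB$ is $g_k$ plus terms of excess greater than one.
\end{proposition}

\begin{proposition}\label{prop:lead}
Every nonzero element of $\grt_n(\Q_2)$ has an integral multiple whose image in $\cB$ is nonzero. The multiple can be chosen so that the component $\varphi$ of lowest excess $m$ of this image has the following properties: $m\ge1$, $m\equiv n \pmod 2$, and $\varphi$ is divisible by $(s_0+s_1)\cdots(s_{m-1}+s_m)$.
\end{proposition}

\begin{proof}
Let $L$ be the free Lie algebra over $\Z_2$ on generators $e_k$, $k\geq 1$, of degree $2k+1$. Let $\iota:L\to\grt(\Q_2)$ send $e_k$ to $\sigma_{2k+1}$. By \eqref{eq:ihara}, its image consists of integral elements.

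Since $\delta_\psi(x)=0$, formula \eqref{eq:ihara} defines a bracket on $\cB$ which is compatible with reduction. The excess is additive under this bracket. If $\varphi_1,\varphi_2\in\cB$ commute with $x$, then $\delta_{\varphi_i}$ is the inner derivation $[\,\cdot\,,\varphi_i]$. In characteristic two this gives $\{\varphi_1,\varphi_2\}=[\varphi_1,\varphi_2]$. By Example \ref{ex:g} and induction, if $P\in L$ is a combination of brackets of $m$ generators, then the image of $\iota(P)$ in $\cB$ is $P(g_1,g_2,\dots)$ plus terms of excess greater than $m$.

Now let $P\in L$ have degree $n$ and not be divisible by $2$. Write $P=\sum P_m$ according to the number of generators, and take the least $m$ with $P_m\not\equiv0\pmod2$. The component of lowest excess of the image of $\iota(P)$ is $\varphi=P_m(g_1,g_2,\dots)$. By Example \ref{ex:g} it is nonzero and has the stated divisibility. As the generators have odd degrees, $m\equiv n\pmod 2$.

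In particular, $\iota$ is injective. By Theorem \ref{th:dd} and a comparison of dimensions, its image spans $\grt_n(\Q_2)$. So every nonzero element of $\grt_n(\Q_2)$ is proportional to some $\iota(P)$ as above.
\end{proof}

\section{Injectivity}\label{sec:main}

\subsection{The operator $\mu$ modulo $2$}
For $\varphi\in\F_2[s_0,\dots,s_m]$, consider the divided differences
$$
\Delta_i^\lambda\varphi=\frac{\varphi+\varphi|_{s_i=\lambda}}{s_i+\lambda}\in\F_2[s_0,\dots,s_m,\lambda].
$$

\begin{proposition}\label{prop:divided}
Let $\psi\in\F_2\langle x,y\rangle$ be a homogeneous Lie polynomial of even degree with $\mu(\psi)=0$. Let $m\ge2$ be even, and let $\varphi$ be the component of excess $m$ of the image of $\psi$ in $\cB$. Assume that the component of excess $m-2$ vanishes. Then
$$
\Delta_1^\lambda\varphi+\Delta_3^\lambda\varphi+\dots+\Delta_{m-1}^\lambda\varphi
$$
does not depend on $\lambda$.
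\end{proposition}

\begin{proof}
Define $\pi:\cA\oplus\cA x\to\cA$ by $\pi(a+bx)=b$. By \eqref{eq:adx}, $[x,\cA]\subset\cA$, so $\pi$ is a map of $\cA$-bimodules. We first compute $\pi\mu$ on a monomial in $A,B,C$ with an even number of factors $B$.

Expand the monomial in $x,y$, and group the positions of the letters into the pairs $(1,2),(3,4),\dots$. There are two kinds of pairs.

A pair of the first kind is a whole factor $A$ or $C$, with an even number of factors $B$ to its left. The contraction of such a pair replaces $A$ by $x$ and $C$ by $0$. After applying $\pi$, it simply deletes the factor $A$.

A pair of the second kind lies across the junction of two adjacent factors, with an odd number of factors $B$ to the left of the junction. Its contraction replaces the two factors as follows.
$$
\begin{array}{l|c|c|c|c|c|c|c|c}
\text{factors} & AA & AB,\ BA & AC & CA & BB & BC & CB & CC\\ \hline
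\text{contraction} & x^3 & 0 & x^2y & yx^2 & y & yx & xy & xyx+yxy\\ \hline
\text{image under }\pi & A & 0 & 0 & 0 & 0 & B & B & C+B^2
\end{array}
$$
For the last column, note that $xyx=BA+Cx$ and $yxy=BC+B^2x$.

By Proposition \ref{prop:ABC}, we can write $\psi=\sum\psi_{a,b}$, where $\psi_{a,b}$ is a Lie polynomial in $A,B,C$ of degree $a$ in $A$ and $b$ in $B$. Then $\psi_{0,m}=\varphi$ and $\psi_{0,m-2}=0$. In the equation $\pi\mu(\psi)=0$, take the terms with no $A$ and with $m$ factors $B$. They come from three sources.

The first source is the deletion of $A$ in those monomials of $\psi_{1,m}$ where it has an even number of factors $B$ to its left. Call the result $\chi\in\F_2[s_0,\dots,s_m]$.

The second source is the replacement $CC\mapsto B^2$ in $\psi_{0,m-2}$. It gives zero.

The third source consists of the replacements $BC\mapsto B$, $CB\mapsto B$, $CC\mapsto C$ in $\varphi$. In the monomial \eqref{eq:poly} they act on the segments $BC^{k_i}B$ with $i$ odd. If $k_i\ge1$, the segment has $k_i+1$ junctions, and each of them lowers $k_i$ by one. If $k_i=0$, there is no contribution. Hence the effect on the $i$th segment is the operator $\partial/\partial s_i+\Delta_i^0$.

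Altogether we obtain
\begin{equation}\label{eq:key}
\sum_{i\ {\rm odd}}\Delta_i^0\varphi=\chi+\sum_{i\ {\rm odd}}\frac{\partial\varphi}{\partial s_i}.
\end{equation}
The Lie polynomials $\varphi$ and $\psi_{1,m}$ have no linear terms, so they are unchanged by $C\mapsto C+\lambda$. This substitution commutes with the deletion of $A$ which defines $\chi$, and with the partial derivatives. Thus the right hand side of \eqref{eq:key} is translation invariant, and so is the left hand side. Finally, the translation invariance of $\varphi$ gives
$$
(\Delta_i^0\varphi)(s_0+\lambda,\dots,s_m+\lambda)=(\Delta_i^\lambda\varphi)(s_0,\dots,s_m),
$$
and the claim follows.
\end{proof}

\begin{theorem}\label{th:mu}
For even $n$, the maps $\mu$ and $\sdv\circ\,\nu$ are injective on $\grt_n$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:reduction}, it suffices to treat $\mu$. This is a linear map defined over $\Q$, so we may take $\K=\Q_2$.

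Suppose that $\mu(\psi)=0$ and $\psi\ne0$. Rescale $\psi$ as in Proposition \ref{prop:lead}, and let $\varphi\neq0$ and $m$ be as there. Then $m$ is even and $m\ge2$, and $\varphi$ vanishes for $s_1=s_0$ and for $s_1=s_2$. Proposition \ref{prop:divided} applies to the reduction of $\psi$. Comparing the values $\lambda=s_0$ and $\lambda=s_2$, we get
\begin{equation}\label{eq:order}
\frac{\varphi}{s_0+s_1}=\frac{\varphi}{s_1+s_2}+\sum_{i\ {\rm odd},\ i\ge3}\big(\Delta_i^{s_0}\varphi+\Delta_i^{s_2}\varphi\big).
\end{equation}

Let $(s_0+s_1)^a$ be the largest power of $s_0+s_1$ dividing $\varphi$. It divides the first term on the right of \eqref{eq:order}. For $i\ge3$, the operator $\Delta_i^\lambda$ commutes with multiplication by $s_0+s_1$. So $(s_0+s_1)^a$ divides $\Delta_i^\lambda\varphi$, and this remains true after substituting $s_0$ or $s_2$ for $\lambda$. Thus it divides the whole right hand side. It does not divide the left hand side, which is a contradiction.
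\end{proof}

\subsection{Proof of the conjecture}

\begin{theorem}\label{th:main}
Let $\Phi$ and $\Phi'$ be even Drinfeld associators over a field of characteristic zero. If they first differ in degree $n$, then $E_\Phi$ and $E_{\Phi'}$ first differ in degree $n$. In particular, the map $\Phi\mapsto E_\Phi$ is injective.
\end{theorem}

\begin{proof}
Let $\psi\in\grt_n$ be as in \eqref{eq:diff}. By Proposition \ref{prop:variation}, the series $E_{\Phi'}-E_\Phi$ has no terms of degree less than $n$, and its degree $n$ part is $-2^{n-1}\sdv(\nu(\psi))$. This is nonzero by Theorem \ref{th:mu}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Recovering the associator}

\begin{proposition}
Each coefficient of an even associator $\Phi$ is a universal polynomial over $\Q$ in the coefficients of $E_\Phi$. In particular, $\Phi$ is rational if and only if $E_\Phi$ is rational.
\end{proposition}

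\begin{proof}
Fix a rational even associator $\Phi_0$. Every associator is obtained from $\Phi_0$ by the action of $\exp(\psi)$ for a unique $\psi=\sum\psi_n\in\grt$. By uniqueness, the associator is even if and only if $\psi$ is even.

Equation \eqref{eq:twist} is solved degree by degree by inverting the rational linear map $\dd$ on its image. So the coefficients of $\Phi$ and $E_\Phi$ are polynomials over $\Q$ in the $\psi_n$. By Proposition \ref{prop:variation}, the degree $n$ part of $E_\Phi$ is $-2^{n-1}\sdv(\nu(\psi_n))$ plus a polynomial in the $\psi_k$ with $k<n$. By Theorem \ref{th:mu}, the map $\sdv\circ\,\nu$ has a rational left inverse on $\grt_n$. We recover the $\psi_n$ from $E_\Phi$ by induction.
\end{proof}

\subsection{Grassmannians}
For $V=V_0\oplus V_1$, the Lie algebra $\mathfrak{gl}(V)$ is a symmetric pair with $\kk=\mathfrak{gl}(V_0)\oplus\mathfrak{gl}(V_1)$. Over $\mathbb{C}$, this is the complexified pair of a Grassmannian.

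\begin{theorem}
If two even associators have the same $e$-function on all the pairs $(\mathfrak{gl}_{a+b},\mathfrak{gl}_a\oplus\mathfrak{gl}_b)$, then they are equal.
\end{theorem}

\begin{proof}
Assume that $\Phi\neq\Phi'$, and let $w\ne0$ be the lowest term of $E_{\Phi'}-E_\Phi$. By Theorem \ref{th:main} and Propositions \ref{prop:variation} and \ref{prop:antipode}, $w^*=w$. The hypothesis says that $w_{\mathfrak{gl}(V)}=0$ for all odd operators $X,Y$ on any graded space $V$.

Add to $V$ an even line on which $X$ and $Y$ act by zero. As a graded module, $\mathfrak{gl}(V\oplus\K)=\mathfrak{gl}(V)\oplus V\oplus V^*\oplus\K$. Hence
$$
0=w_V+w_{V^*}=w_V+(w^*)_V=2w_V .
$$
This contradicts Proposition \ref{prop:separate}.
\end{proof}

\subsection{Multiple zeta values}
Let $\zeta(k_1,\dots,k_d)$ be the shuffle regularized multiple zeta value. It is $(-1)^d$ times the coefficient of $x^{k_1-1}y\cdots x^{k_d-1}y$ in the Knizhnik-Zamolodchikov series $\Phi_{\rm KZ}(x,y)$. Let $N_n$ be the $\Q$-span of these numbers in weight $n=k_1+\dots+k_d$, modulo products of multiple zeta values of smaller weights. For even $n$, define the {\em alternating cyclic sums}
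$$
S(k_1,\dots,k_d)=\sum_{i=1}^d(-1)^{k_1+\dots+k_i}\,\zeta(k_{i+1},\dots,k_d,k_1,\dots,k_i).
$$
For instance, $S(3,5)=\zeta(3,5)-\zeta(5,3)$.

\begin{theorem}
For even $n\ge4$, the alternating cyclic sums of weight $n$ span $N_n$.
\end{theorem}

\begin{proof}
By \cite{fu03}, the degree $n$ part of $\Phi_{\rm KZ}$ defines an element of $\grt_n\otimes N_n$. Let $\xi$ be a linear form on $N_n$ which vanishes on all alternating cyclic sums. Applying it to this element gives $\psi\in\grt_n$. It suffices to show that $\psi=0$, since then $\xi=0$.

The polynomial $(\partial_y\psi)y$ is the part of $\psi$ made of words ending with $y$. If the class $\Str(x^{k_1-1}y\cdots x^{k_d-1}y)$ is nonzero, its coefficient in $\Str((\partial_y\psi)y)$ is a rational multiple of $\xi(S(k_1,\dots,k_d))$. Hence $\Str((\partial_y\psi)y)=0$.

Write $\nu(\psi)=(a,b)$. Relations \eqref{eq:grt} give $b-a=\psi$, so $D(\nu(\psi))=a+(\partial_y\psi)y$. Thus $\sdv(\nu(\psi))=\Str(a)$. The antipode fixes the left hand side, by Proposition \ref{prop:antipode}, and changes the sign of the right hand side. So both vanish, and $\psi=0$ by Theorem \ref{th:mu}.
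\end{proof}

\section*{Appendix: proof of Proposition \ref{prop:sigma}}

We extract the elements $\sigma_{2k+1}$ from Deligne's $2$-adic associator, which we compute modulo $4$. For the integrality of $p$-adic iterated integrals in general, see \cite{chatz}.

We first recall the construction, following \cite{deligne} and \cite{unver}. Consider the equation
$$
G'(w)=\Omega(w)G(w),\qquad\Omega(w)=\frac xw+\frac y{w-1}.
$$
Its solutions satisfy $G^{(i)}=G_iG$, where $G_0=1$ and $G_{i+1}=G_i'+G_i\Omega$. Let $z$ be the coordinate on $\mathbb{P}^1$ over $\Q_2$, and put $\tau=z/(1-z)$. We lift the Frobenius map of $\mathbb{P}^1$, compatibly with the points $0,1,\infty$, by $z\mapsto z^2$ on the disc $|\tau|\le1$ and by $z\mapsto1-(1-z)^2$ on the disc $|\tau|\ge1$. The two lifts differ by $2z(1-z)$. On $|\tau|=1$, the parallel transport from the first lift to the second is given by the Taylor series
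\begin{equation}\label{eq:Gamma}
\Gamma=\sum_{i\ge0}\frac{2^i}{i!}\,\big(z(1-z)\big)^i\,G_i(z^2).
\end{equation}

The coefficient of a word in $(z(1-z))^iG_i(z^2)$ is a polynomial over $\Z$ in $\tau^{-1}$ and $\tau/(1+2\tau)$. The coefficient of a word of length $d$ in $G_i/i!$ is a Taylor coefficient of a $d$-fold iterated integral, so its denominators divide ${\rm lcm}(1,\dots,i)^d$. Hence \eqref{eq:Gamma} converges, word by word, in the $2$-adic completion of $\Z_2[\tau,\tau^{-1}]$. The $2$-adic valuation of $2^i/i!$ is the number of ones in the binary expansion of $i$. In particular, $\Gamma\equiv1\pmod2$.

By induction on the degree in $x,y$, there is a unique factorization
$$
\Gamma=\Gamma_-\,g\,\Gamma_+ ,
$$
where $g$ does not depend on $\tau$, and $\Gamma_\pm-1$ contains only positive powers of $\tau^{\pm1}$. The same induction shows that all three factors are integral and congruent to $1$ modulo $2$.

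The Frobenius pull-back of the connection is obtained by gluing two trivial bundles by means of $\Gamma$. The factorization trivializes the glued bundle, and $g$ is the resulting identification of its fibres at $0$ and $1$. Thus $g$ is the image under Frobenius of the canonical de Rham path between the standard tangential base points at $0$ and $1$. This is Deligne's $2$-adic associator. By a theorem of \"Unver \cite{unver} (see also \cite{fu07}), it satisfies the $2$-, $3$- and $5$-cycle relations. In other words, $g$ belongs to the group $\GRT(\Q_2)$, realized as in \cite{dr} by series in $x,y$.

Modulo $4$, the series $g$ is the constant term of $\Gamma$ with respect to $\tau$. Only the indices $i=0,1,2,4,8,\dots$ contribute to \eqref{eq:Gamma} modulo $4$. In characteristic two, second derivatives vanish, and the square of the operator $M\mapsto M'+M\Omega$ is the right multiplication by $G_2$. So $G_{2i}\equiv G_2^i\pmod2$. A direct computation gives, modulo $2$,
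$$
z(1-z)\,G_1(z^2)\equiv x\tau^{-1}+y\tau,\qquad \big(z(1-z)\big)^2G_2(z^2)\equiv\Theta,
$$
where
$$
\Theta=(x+x^2)\,\tau^{-2}+(xy+yx)+(y+y^2)\,\tau^2 .
$$
Therefore
\begin{equation}\label{eq:mod4}
\frac{g-1}2\equiv\sum_{N=1,2,4,8,\dots}\big(\text{constant term of }\Theta^N\big)\pmod2 .
\end{equation}
For example, the terms of degree two cancel, and the term of degree three is $[x^2,y]+[x,y^2]$.

We claim that the word $(xy)^ky$, $k\ge1$, has coefficient $1$ in \eqref{eq:mod4}. Its coefficient in the $N$th summand counts the ways to cut it into $N$ pieces of length one or two with total degree zero in $\tau$. The degree condition says that the number of pieces $x$ equals the number of pieces $y$ or $yy$. As the word has excess one, this holds if and only if there is exactly one piece $yy$. That piece must be the last one. The remaining $2k-1$ letters are cut arbitrarily into $N-1$ pieces, which can be done in $\binom{N-1}{2k-N}$ ways. For $N$ a power of two, this number is odd exactly when $0\le2k-N\le N-1$, that is, when $k<N\le2k$. There is exactly one such $N$, which proves the claim.

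It remains to take the logarithm. The group law of $\GRT$ lets $g$ act on $\Q_2\langle\langle x,y\rangle\rangle$ by the linear operator $P(f)=g\,f(x,g^{-1}yg)$. The corresponding action of $\psi\in\grt$ is $p_\psi(f)=\psi f+\delta_\psi(f)$. The operator $P$ is integral and congruent to the identity modulo $2$. Since $2^i/i\in2\Z_2$, we have $\ln P=2p_\sigma$ with $\sigma=\frac12(\ln P)(1)\in\grt(\Q_2)$ integral. Applying $P=\exp(2p_\sigma)$ to $1$ gives
\begin{equation}\label{eq:exp}
\frac{g-1}2=\sigma+\sum_{i\ge2}\frac{2^{i-1}}{i!}\,p_\sigma^i(1),
\end{equation}
where the coefficients $2^{i-1}/i!$ lie in $\Z_2$.

The homogeneous components of $\sigma$ are integral Lie polynomials of degree at least three. By Proposition \ref{prop:ABC}, their images in $\cB$ are Lie polynomials in $B,C$ without linear term, so they have only terms of positive excess. Consequently the image of $p_\sigma^i(1)$ has only terms of excess at least $i$. By \eqref{eq:exp}, the images of $\sigma$ and $(g-1)/2$ have the same part of excess one.

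Let $\sigma_{2k+1}$ be the component of degree $2k+1$ of $\sigma$. The part of excess one of its image is a Lie polynomial in $B,C$ which is linear in $B$, so it is $0$ or $g_k$. It contains the word $(xy)^ky$, hence it is $g_k$. \qed

\end{document}
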